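\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{main}{Theorem 1}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}

\title{A short proof that the Pacman compactification of outer space is an absolute retract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bestvina and Horbez compactified outer space $CV_N$ by very small trees whose arcs with nontrivial stabilizer are oriented. They proved that the result is an absolute retract of dimension $3N-4$ whose boundary is a $Z$-set. We give a shorter proof. A volume count along Stallings folds replaces the Rips machine, only free simplicial trees are deformed, and marked points let us treat all free splittings at once.
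\end{abstract}

\section*{Introduction}

Actions on compact absolute retracts are a standard tool in work on the Novikov and Farrell--Jones conjectures. For $\mathrm{Out}(F_N)$, the obvious candidate is the Culler--Morgan compactification $\overline{CV_N}$ of outer space. Bestvina and Horbez \cite{BH} showed that it is not an absolute retract when $N\ge4$, and their main theorem supplies a substitute. The purpose of this paper is to simplify the proof of that theorem. We do not revisit the negative result.

We write AR and ANR for absolute retract and absolute neighborhood retract. An AR is the same thing as a contractible ANR. A closed subset $Z$ of a compact metrizable space $M$ is a \emph{$Z$-set} if some homotopy $H_t:M\to M$ with $H_0=\mathrm{id}$ has $H_t(M)\cap Z=\emptyset$ for all $t>0$.

A point of the \emph{Pacman compactification} $\widehat{CV_N}$ is a tree in $\overline{CV_N}$ in which every arc fixed by a nontrivial element has been given an orientation, equivariantly. Its topology is recalled in Section~\ref{sec-pacman}.

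\begin{main}[Bestvina--Horbez {\cite[Theorem 2]{BH}}]
For all $N\ge2$, the space $\widehat{CV_N}$ is a compact metrizable AR of dimension $3N-4$, in which the complement of $CV_N$ is a $Z$-set.
\end{main}

The main task is to show that small neighborhoods of a boundary point, intersected with outer space, contract inside slightly larger ones. In \cite{BH} this is done by induction on the rank, in three steps. First, trees are approximated by trees that split over a free splitting; this uses the Rips machine, with separate arguments for nongeometric, Levitt and surface components. Second, Skora's semi-flow is extended continuously to oriented very small trees. Third, the trees that split are analyzed in cases, according to the type of the splitting, the ranks of the factors and the position of the attaching points.

We keep the induction over free splittings, and replace each of the three steps.
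\begin{itemize}
\item To find a splitting, write the given tree as a limit of free simplicial trees $T_n$, fold a rose towards $T_n$, and stop when volume $\eps$ remains to be folded. The resulting graphs have an edge of definite length, and this edge survives in the limit (Proposition~\ref{split}).
\item To deform, glue copies of a free simplicial tree along balls of varying radius (Lemma~\ref{deform}). Distances change monotonically, so the path stays near the boundary point. It keeps the correct orientations by the intermediate value theorem.
\item The induction is run for trees with marked points. Cutting then amounts to restricting a metric, and gluing to adding distances. The only place where orientations are indispensable is Proposition~\ref{anchor}, which concerns one orbit of marked points.
\end{itemize}
No result of \cite{BH} is used. As in that paper, we quote the contractibility of $CV_N$ and the compactness and dimension of $\overline{CV_N}$. Beyond this we need only elementary facts about $\R$-trees.

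Several ideas are borrowed. The inductive scheme, and the use of signed distance along a characteristic set as a coordinate, come from \cite{BH}. Our deformation is a variant of the one of Steiner and Skora \cite{Sko,GL07}, written in the manner of Gaboriau and Levitt's trees associated to systems of isometries \cite{GL95}. The estimate on folds is the familiar bound of cancellation by volume \cite{BFH}, and the survival of long edges is akin to the upper semicontinuity of volume \cite{AK}.

\section{Marked trees and their orientations}\label{sec-marked}

\subsection{Review: outer space and characteristic sets}

\paragraph*{Outer space.} Let $N\ge2$. Homothety classes of nontrivial minimal actions of $F_N$ on $\R$-trees carry the equivariant Gromov--Hausdorff topology. The free simplicial actions form $CV_N$, and $\overline{CV_N}$ is its closure. We use the following facts.
\begin{itemize}
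\item The space $\overline{CV_N}$ is compact and metrizable, and its topology is that of projectivized translation length functions. Each of its trees has two hyperbolic elements with disjoint axes, is the union of its axes, and is the only minimal tree with its length function \cite{CM,Pau}.
\item The space $CV_N$ is contractible and has dimension $3N-4$. It is locally compact, hence open in $\overline{CV_N}$ \cite{CV,GL07b}.
\item The space $\overline{CV_N}$ has dimension $3N-4$ \cite{BF,GL95}.
\end{itemize}

\paragraph*{Characteristic sets.} Let $g$ be an isometry of an $\R$-tree, with translation length $\|g\|$. Let $C(g)$ be its axis or its fixed set, and let $p_g$ be the projection to $C(g)$. With $t^+=\max(t,0)$, we have for all points $y,z$
\begin{equation}\label{formulas}
\begin{gathered}
\|g\|=\big(d(y,g^2y)-d(y,gy)\big)^+,\qquad 2\,d(y,C(g))=d(y,gy)-\|g\|,\\
d(p_gy,p_gz)=\big(d(y,z)-d(y,C(g))-d(z,C(g))\big)^+ .
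\end{gathered}
\end{equation}
Also $p_gy\in[y,gy]$. So a $g$-invariant subtree contains the projections of its points, and contains the axis of $g$ if there is one. See \cite{Chi} for these and other basic facts about trees.

\subsection{Marked trees}

Let $G$ be a finitely generated free group, possibly trivial, and let $\Omega$ be a nonempty free $G$-set with finitely many orbits. A \emph{marked tree} is an $\R$-tree $T$ with an isometric $G$-action and an equivariant map $\Omega\to T$ whose image spans $T$, that is, has convex hull $T$. When a construction gives a larger tree, we pass to the span. Marked trees correspond bijectively to invariant pseudometrics $d=d_T$ on $\Omega$ satisfying the four-point condition, so they form a closed subset of $\R^{\Omega\times\Omega}$.

A \emph{formal point} is a triple $(y,z,\lambda)\in\Omega^2\times[0,1]$. In each marked tree it names the point dividing $[y,z]$ in the ratio $\lambda$, and every point has such a name. The distance between two formal points is a continuous function of $d$ and the two ratios. So are the quantities in \eqref{formulas}.

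Let $X^\circ=X^\circ(G,\Omega)$ be the set of marked trees with $\inf_{g\ne1}\|g\|>0$. These are exactly the universal covers of finite metric graphs: a marked tree is covered by the translates of a finite subtree, and the lower bound makes this cover locally finite. Since $\|g\|=\lim d(y,g^ky)/k$, a marked tree whose distances are at least those of a tree in $X^\circ$ is itself in $X^\circ$. Let $D=D(G,\Omega)$ be the closure of $X^\circ$. The following argument is standard, see \cite{CL}.

\begin{lemma}\label{small}
Let $T\in D$ and $g\ne1$. Then $C(g)$ is isometric to an interval of $\R$, and $C(g^k)=C(g)$ for $k\ne0$. Two elements that fix a common nondegenerate arc commute.
\end{lemma}

\begin{proof}
Let $T_n\in X^\circ$ converge to $T$. A tripod in $C(g)$ would give tripods in $T_n$ with legs of length bounded below and endpoints arbitrarily close to a line, which is impossible. The equality $d(y,C(g^k))=d(y,C(g))$ passes to the limit for each formal point $y$. If $g,g'\neq1$ fix a common arc, their axes in $T_n$ eventually overlap in a segment longer than $\|g\|+\|g'\|$. Their commutator then fixes a point of $T_n$, so it is trivial.
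\end{proof}

\subsection{Orientations}

An \emph{orientation} of $T\in D$ is a choice of orientation of each nondegenerate interval $C(g)$, $g\neq 1$, subject to the following conditions. Write $h_g(y,z)$ for the signed distance from $p_gy$ to $p_gz$. We require, for all $k\neq0$ and $u\in G$,
\begin{equation}\label{orient}
h_g(y,gy)=\|g\|,\qquad h_{g^k}=\mathrm{sign}(k)\,h_g,\qquad h_{ugu^{-1}}(uy,uz)=h_g(y,z).
\end{equation}
Let $X=X(G,\Omega)$ be the set of trees of $D$ equipped with an orientation. As $p_g(\Omega)$ spans $C(g)$, the coordinates $d(y,z)$ and $h_g(y,z)$, for $y,z\in\Omega$, inject $X$ into a countable product of lines. We give $X$ the induced topology.

By \eqref{formulas}, $|h_g|$ is a continuous function of $d$. Where $g$ is hyperbolic, so is $h_g$ itself, as one sees by squaring $h_g(y,gz)=h_g(y,z)+\|g\|$. In particular $X^\circ$ is a subspace of $X$ as well as of $D$.

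If $u$ is a formal point of $[y,z]$, then $h_g(y,u)$ lies between $0$ and $h_g(y,z)$. Hence $h_g$, evaluated at formal points, is continuous on $X$. We may therefore mark an orbit of formal points, forget marked points, or restrict to a finitely generated subgroup and finitely many of its orbits. Each of these operations is continuous on $X$ and sends $X^\circ$ into the corresponding space $X^\circ$.

\begin{lemma}\label{proper}
The map $X\to D$ is proper, and its fibers have dimension at most $0$.
\end{lemma}

\begin{proof}
Take a sequence in $X$ whose image converges to $T\in D$. Along a subsequence, all coordinates $h_g(y,z)$ converge. The limits satisfy \eqref{orient}, $h_g(y,z)+h_g(z,w)=h_g(y,w)$ and $|h_g(y,z)|=d_T(p_gy,p_gz)$. So $p_gz\mapsto h_g(y,z)$ embeds $p_g(\Omega)$ isometrically in $\R$. This orients $C(g)$, and the subsequence converges in $X$. On a fiber, each coordinate takes at most two values.
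\end{proof}

\section{Coordinates on the Pacman compactification}\label{sec-pacman}

We recall the definition from \cite{BH}. A point of $\widehat{CV_N}$ is a point of $\overline{CV_N}$ with an orientation in the above sense, and $\pi:\widehat{CV_N}\to\overline{CV_N}$ forgets the orientation. The topology is generated by two kinds of sets. The first are the sets $\pi^{-1}(O)$ with $O$ open. For the second, suppose that throughout $O$ the element $\beta$ is hyperbolic and $C(\alpha)\cap C(\beta)$ is nondegenerate. Then $O(\alpha,\beta)$ is the set of points over $O$ at which the orientations of $C(\alpha)$ and $C(\beta)$ agree.

In this section $X=X(F_N,F_Nx)$ has a single orbit of marked points. Let $X^*\subset X$ be the open set where some element is hyperbolic. Passing to the minimal subtree, up to scale, defines a map $\kappa:X^*\to\widehat{CV_N}$ with $\kappa(X^\circ)\subseteq CV_N$.

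\begin{lemma}\label{section}
The map $\kappa$ is continuous. Every point of $\overline{CV_N}$ has an open neighborhood $O$ such that $\kappa$ has a continuous section $\sigma$ over $\pi^{-1}(O)$. This section lifts a continuous map $O\to D$ and sends points of $CV_N$ into $X^\circ$.
\end{lemma}

\begin{proof}
Suppose that two formal points $y,z$ are distinct and lie in $C(\alpha)\cap C(\beta)$, in some tree of $D$. In all nearby trees of $D$ they are close to both sets, so both sets contain the middle third of $[y,z]$. Hence, for any orientation of such a tree,
\begin{equation}\label{agree}
\text{the orientations of $C(\alpha)$ and $C(\beta)$ agree}\iff h_\alpha(y,z)\,h_\beta(y,z)>0 .
\end{equation}
Together with the continuity of translation lengths, this shows that $\kappa$ is continuous.

The open sets $O=\{\|a\|>0,\ \|b\|>0,\ \|ab\|>\|a\|+\|b\|\}$, on which $a$ and $b$ have disjoint axes, cover $\overline{CV_N}$. Over $O$, define $\sigma$ by scaling so that $\|a\|=1$ and placing $x$ at the point of $C(a)$ closest to $C(b)$. The axes of $a$, $ab$ and $a^{-1}b$ have exactly the point $x$ in common. So, as in \cite{AB}, $d(x,gx)$ is the largest distance from one of these axes to the $g$-translate of one of them. The distance between the axes of $u$ and $w$ is $\frac12(\|uw\|-\|u\|-\|w\|)^+$. Thus $d$ varies continuously on $O$, and it lies in $D$ because $CV_N\cap O$ is dense in $O$.

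It remains to see that an inequality $h_\alpha(y,z)>0$ at $\sigma(T)$ persists near $T$. The arc $[y,z]\cap C(\alpha)$ is covered by countably many axes, so some axis $C(\beta)$ contains two of its points. View them as formal points $y',z'$ of $[y,z]$, in this order, and invert $\beta$ if necessary to get $h_\beta(y',z')>0$. This inequality, and \eqref{agree} for $y',z'$, hold over a neighborhood $O'$ of $\pi(T)$. On the neighborhood $O'(\alpha,\beta)$ of $T$ we get $h_\alpha(y',z')>0$, hence $h_\alpha(y,z)>0$.
\end{proof}

\begin{cor}\label{basic}
The space $\widehat{CV_N}$ is compact and metrizable, has dimension $3N-4$, and contains $CV_N$ as an open subspace.
\end{cor}

\begin{proof}
Two points are separated either by $\pi$ or by a section $\sigma$, so the space is Hausdorff. The sections are embeddings, so it is locally metrizable. If $K\subseteq O$ is compact, then $\sigma(\pi^{-1}K)$ is the full preimage in $X$ of a compact subset of $D$, which is compact by Lemma~\ref{proper}. Finitely many such sets $K$ cover $\overline{CV_N}$. So $\widehat{CV_N}$ is compact, and therefore metrizable.

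The map $\pi$ is closed, and bijective over $CV_N$, so it is a homeomorphism over $CV_N$. Its fibers have dimension $0$ by Lemma~\ref{proper}. For a map of compact metrizable spaces with $0$-dimensional fibers, the dimension of the source is at most that of the target \cite[Theorem VI.7]{HW}. Hence $\dim CV_N\le\dim\widehat{CV_N}\le\dim\overline{CV_N}$.
\end{proof}

\section{The Pacman compactification is an AR with $Z$-set boundary.}\label{sec-ar}

\subsection{General strategy}

Given a metrizable space $M$ with a subspace $M^\circ$, we write $\calu^\circ=\calu\cap M^\circ$. A point $z\in M$ is \emph{good} if it lies in the closure of $M^\circ$, and every neighborhood $\calu$ of $z$ contains a neighborhood $\calv$ such that $\calv^\circ\hookrightarrow\calu^\circ$ is nullhomotopic. At boundary points this is the condition called LCC in \cite{BH}. In a finite product, a point with good coordinates is good.

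\begin{rk}\label{retract}
Let $\rho:M'\to M$ be continuous with $\rho(M'^\circ)\subseteq M^\circ$, let $z'\in M'$ be good, and let $z=\rho(z')$. Suppose that for some neighborhood $\calw$ of $z$ there is a continuous section $\sigma:\calw^\circ\to M'^\circ$ with $\sigma(u)\to z'$ as $u\to z$. Then $z$ is good: lift by $\sigma$, contract near $z'$, and project by $\rho$.
\end{rk}

\begin{theo}\label{good}
For all $G$ and $\Omega$, every point of $X(G,\Omega)$ is good with respect to $X^\circ(G,\Omega)$.
\end{theo}

\begin{proof}[Proof of Theorem 1 from Theorem~\ref{good}]
By Lemma~\ref{section} and Remark~\ref{retract}, every point of $\widehat{CV_N}$ is good with respect to $CV_N$. By Corollary~\ref{basic} and Theorem~\ref{criterion}, $\widehat{CV_N}$ is a compact ANR of dimension $3N-4$, and the complement of $CV_N$ is a $Z$-set. The identity of $\widehat{CV_N}$ is then homotopic to a map into the contractible space $CV_N$. So $\widehat{CV_N}$ is contractible, and is an AR.
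\end{proof}

We will prove Theorem~\ref{good} by cutting trees into simpler pieces.

\begin{de}
A \emph{cut} of $T\in X(G,\Omega)$ consists of a simplicial $G$-tree $S$ whose set $E$ of unoriented edges is a single free orbit, an equivariant map $\nu$ from $\Omega$ to the vertices of $S$, and an equivariant map $E\to T$.
\end{de}

We regard the edges of $S$ as additional marked points of $T$. For a vertex $v$ of $S$, let $G_v$ be its stabilizer, which is a free factor of $G$. Let $\Omega_v$ be the disjoint union of $\nu^{-1}(v)$ and the set of edges at $v$. The \emph{piece} $T_v\in X(G_v,\Omega_v)$ is the subtree of $T$ spanned by $\Omega_v$. For $y,z\in\Omega$, let $e_1,\dots,e_k$ be the edges of $S$ from $\nu(y)$ to $\nu(z)$, and put
\[ d^S(y,z)=d(y,e_1)+d(e_1,e_2)+\dots+d(e_k,z)\ \ge\ d(y,z), \]
with $d^S(y,z)=d(y,z)$ if $k=0$. The next three propositions are proved in Sections~\ref{sec-split}, \ref{sec-glue} and~\ref{sec-anchor}.

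\begin{prop}\label{split}
Let $a_1,\dots,a_r$ be a basis of $G$, with $r\ge1$ and word length $|\cdot|$. Let $T\in X(G,Gx)$ with $x\in C(a_1)$, and let $\eps>0$. Then $T$ has a cut $S$ whose vertex groups have rank less than $r$, such that $d^S(x,gx)\le d(x,gx)+2\eps|g|$ for all $g\in G$.
\end{prop}

\begin{prop}\label{glue}
Suppose that $T\in X(G,\Omega)$ has a sequence of cuts $S_n$, all of whose pieces are good, such that $d^{S_n}\to d_T$ pointwise. Then $T$ is good.
\end{prop}

\begin{prop}\label{anchor}
Let $T^+\in X(G,\Omega\sqcup Gq)$, and let $T\in X(G,\Omega)$ be the subtree spanned by $\Omega$. Suppose that $q$ lies in $T$, or in $C_{T^+}(c)$ for some $c\ne1$. Then $T^+$ is good if and only if $T$ is good.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{good} from the three propositions]
We argue by induction on the rank of $G$. If $G$ is trivial, then $X=X^\circ$ is the set of tree pseudometrics on a finite set. This is a finite union of convex polyhedral cones, so it is locally contractible. Assume now that $G$ is nontrivial.

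We claim that adding an orbit of marked points preserves goodness. Let $T^+\in X(G,\Omega\sqcup Gw)$, and assume that the span $T$ of $\Omega$ is good. The union $A$ of $T$ and all the sets $C_{T^+}(g)$, $g\neq1$, is an invariant subtree. Let $q$ be the projection of $w$ to the closure of $A$, and choose $q_n\in A$ converging to $q$. Let $S_n$ be the star whose center is fixed by $G$ and whose leaves are the elements of $Gw$. Send $\Omega$ to the center, send each $gw$ to its own leaf, and place the edge leading to $gw$ at $gq_n$. The central piece of this cut is good by Proposition~\ref{anchor}, and the other pieces have trivial group. For $y\in\Omega$ and $g\ne1$, the segments $[w,y]$ and $[w,gw]$ meet $A$, so
\[ d(w,y)=d(w,q)+d(q,y),\qquad d(w,gw)=d(w,q)+d(q,gq)+d(gq,gw). \]
Hence $d^{S_n}\to d_{T^+}$, and Proposition~\ref{glue} proves the claim.

Now let $T\in X(G,\Omega)$, and mark a new orbit $Gx$ with $x\in C_T(a_1)$, where $a_1$ is a basis element. The span of $Gx$ is good in $X(G,Gx)$, by Propositions~\ref{split} and~\ref{glue} and the induction hypothesis. Adding the orbits of $\Omega$ one at a time, we find that $T$ is good in $X(G,\Omega\sqcup Gx)$. Proposition~\ref{anchor} allows us to remove $Gx$.
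\end{proof}

\subsection{Finding a free splitting by counting volume}\label{sec-split}

\begin{proof}[Proof of Proposition~\ref{split}]
If $T$ is a point, take the Bass--Serre tree of $G$ as an HNN extension of $\langle a_2,\dots,a_r\rangle$ over the trivial group. Otherwise, let $T_n\in X^\circ$ converge to $T$ in $D$; orientations play no role here. Let $R_n$ be the Cayley tree in which the $a_i$-edges have length $d_{T_n}(x,a_ix)$. Write $\vol$ for the total length of the quotient graph. Since $T$ is not a point, $\vol(R_n)$ is bounded away from $0$.

The natural map $R_n\to T_n$ is onto and isometric on edges. After subdivision it is a finite composition of folds \cite{Sta}. A fold equivariantly identifies two adjacent edges $e,e'$ with the same image in $T_n$, of length $t$ say. They lie in different orbits because $G$ acts freely on $T_n$, so the volume drops by $t$. A segment loses length $2t$ for each translate of $e\cup e'$ that it contains. At every stage, $[x,gx]$ is covered by $|g|$ translates of the segments $[x,a_ix]$, and these embed in $T_n$. So it contains at most $|g|$ translates of $e\cup e'$, and $d(x,gx)$ drops by at most $2t|g|$.

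Stop folding, in the middle of a fold if necessary, at the tree $U_n$ of volume $\min(\vol(R_n),\vol(T_n)+\eps)$. Then
\begin{equation}\label{bcc}
d_{U_n}(x,gx)\le d_{T_n}(x,gx)+2\eps|g|.
\end{equation}
Take as vertices of $U_n$ its branch points and the points of $Gx$. The quotient graph has at most $3r-1$ edges, and its volume is bounded away from $0$. So it has an edge of length at least $2\delta$, with $\delta>0$ independent of $n$. Lift this edge into some $[x,a_ix]$ and let $m$ be its midpoint. Then $m$ is at distance at least $\delta$ from its other translates, and from the center of any three points of $Gx$ (distinct or not).

Pass to a subsequence so that $i$ is constant and the trees $U_n$, marked by $Gx\sqcup Gm$, converge to a marked tree $U$. In $U$ the point $m$ still lies on $[x,a_ix]$ and satisfies the same lower bounds. In particular $Gx$ spans $U$, and $U\smallsetminus\{m\}$ has exactly two components, one containing $x$ and the other $a_ix$. The orbit $Gm$ is free and meets each segment in a finite set. So there is a simplicial tree $S$ whose vertices are the components of $U\smallsetminus Gm$ and whose edges are the points of $Gm$. Let $\nu(gx)$ be the component containing $gx$.

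Place the edge $m$ in $T$ at the point of $[x,a_ix]$ at distance $d_U(x,m)$ from $x$. The maps $U_n\to T_n$ are $1$-Lipschitz, and isometric on each $[x,a_jx]$. Hence $d_T\le d_U$ on $Gx\sqcup Gm$. The segment $[x,gx]$ of $U$ passes in order through the edges of $S$ from $\nu(x)$ to $\nu(gx)$. Therefore $d^S(x,gx)\le d_U(x,gx)$, and \eqref{bcc} gives the required estimate.

Finally, suppose that $G$ fixes a vertex of $S$. Then $S$ is a star whose leaves are permuted freely, and $\nu(x)$ is a leaf because $\nu(x)\ne\nu(a_ix)$. So the segments $[x,a_1x]$ and $[x,a_1^{-1}x]$ of $U$ share a point of $Gm$, and $x\notin C_U(a_1)$. This contradicts
\[ \|a_1\|_U\ge\|a_1\|_T=d_T(x,a_1x)=d_U(x,a_1x). \]
So the vertex groups are proper free factors of $G$.
\end{proof}

\subsection{Gluing the pieces}\label{sec-glue}

Fix a cut $S$ of a tree $T\in X=X(G,\Omega)$. Name the edges of $S$ equivariantly by formal points, so that $S$ becomes a cut of every tree in $X$. Let $P$ be the product of the spaces $X(G_v,\Omega_v)$ over representatives of the orbits of vertices, and let $P^\circ$ be the product of the spaces $X^\circ(G_v,\Omega_v)$. We view points of $P$ as equivariant families $Q=(Q_v)$ indexed by all the vertices. Taking pieces gives a continuous map $\rho:X\to P$ with $\rho(X^\circ)\subseteq P^\circ$.

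For $Q\in P$ and $\ell\ge0$, form a tree $\Psi_\ell(Q)$ as follows. For each edge $e=vw$ of $S$, join $e\in Q_v$ to $e\in Q_w$ by an arc of length $\ell$. Mark $y\in\Omega$ in $Q_{\nu(y)}$. Each distance $d(y,z)$ is a fixed finite sum of distances in the trees $Q_v$ and copies of $\ell$, so it is continuous in $(Q,\ell)$. The pseudometric of $\Psi_0\rho(T)$ is $d^S$.

Suppose that $\ell>0$ and $g\ne1$. If $g$ is hyperbolic in $S$, then $\|g\|\ge\ell$ in $\Psi_\ell(Q)$. Otherwise $g$ fixes a single vertex $v$, and has the same characteristic set and translation length as in $Q_v$. In particular $\Psi_\ell(P^\circ)\subseteq X^\circ$.

\begin{lemma}\label{deform}
There is a homotopy of maps $X^\circ\to X^\circ$ from the identity to $\Psi_\ell\rho$ along which every distance $d(y,z)$, $y,z\in\Omega$, is nondecreasing.
\end{lemma}

\begin{proof}
Let $T'\in X^\circ$ and $t\in[0,\infty]$. Take a copy of $T'$ for each vertex of $S$. For each edge $e$, glue the two adjacent copies by the identity along the closed ball of radius $t$ about the point $e$. Mark $y$ in the copy indexed by $\nu(y)$. Gluing on one copy along a closed subtree attaches each complementary component at a single point, so the result is an $\R$-tree with a $G$-action. Its pseudometric is
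\[ d_t(y,z)=\min\big\{d(y,u_1)+d(u_1,u_2)+\dots+d(u_k,z)\ :\ u_j\in T',\ d(u_j,e_j)\le t\big\}, \]
where $e_1,\dots,e_k$ are the edges from $\nu(y)$ to $\nu(z)$. As $t$ decreases from $\infty$ to $0$, it increases from $d$ to $d^S$. In particular it stays in $X^\circ$.

We check continuity in $(T',t)$. By projecting, we may take the $u_j$ in the span $K$ of $y,e_1,\dots,e_k,z$. The points of $K$ lie on finitely many segments; parametrize them by ratios. Their mutual distances then vary continuously with $T'$, uniformly in the ratios. If the constraints are violated by at most $\eta$, moving each $u_j$ towards $e_j$ restores them at a cost of at most $2k\eta$. This proves continuity for finite $t$. For $t\ge\mathrm{diam}\,K$ we have $d_t(y,z)=d(y,z)$, which proves it at $t=\infty$.

We have reached $\Psi_0\rho(T')$. Now let the connecting arcs grow from length $0$ to length $\ell$.
\end{proof}

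\begin{proof}[Proof of Proposition~\ref{glue}]
Near $T$, all coordinates are controlled by $d$, except for the signs of those $h_g(y,z)$ that are nonzero in $T$ with $g$ elliptic in $T$. So it suffices to consider neighborhoods of $T$ of the form
\[ \calu=\{T'\in X:\ d_{T'}\in\calo,\ \text{and } h_g(y,z)>0\text{ for all }(g,y,z)\in\Gamma\}. \]
Here $\Gamma$ is a finite set of triples with $g$ elliptic in $T$, and $\calo$ is the set of marked trees in which finitely many prescribed distances are within $\eps$ of their values in $T$. Choose $\eta>0$ such that $h_g(y,z)>3\eta$ in $T$ for all these triples. By \eqref{formulas} we may shrink $\calo$ so that, in each of its trees and for each triple,
\begin{equation}\label{close}
p_gy\ne p_gz,\qquad \|g\|<\eta,\qquad d(u,C(g))<d_T(u,C_T(g))+\eta\quad\text{for }u\in\{y,z\}.
\end{equation}
Choose one of the given cuts, and $\ell>0$, such that $W=\Psi_\ell\rho(T)$ lies in $\calo$. Then $\caln=\Psi_\ell^{-1}(\calo)$ is a neighborhood of the good point $\rho(T)\in P$.

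\smallskip
\emph{The nullhomotopy.} Choose a neighborhood $\caln_1$ of $\rho(T)$ such that $\caln_1^\circ$ is nullhomotopic in $\caln^\circ$, and let $\calv=\calu\cap\rho^{-1}(\caln_1)$. For $T'\in\calv^\circ$, both $T'$ and $\Psi_\ell\rho(T')$ lie in $\calo$. By monotonicity, so does the path between them given by Lemma~\ref{deform}. Continue with the image under $\Psi_\ell$ of the nullhomotopy of $\caln_1^\circ$. This contracts $\calv^\circ$ inside $X^\circ\cap\calo$. Along the way, each $h_g(y,z)$ with $(g,y,z)\in\Gamma$ varies continuously and does not vanish, by \eqref{close}. So it stays positive, and the contraction takes place in $\calu^\circ$.

\smallskip
\emph{The set $\calu^\circ$ is nonempty.} Let $f:W\to T$ be the equivariant $1$-Lipschitz map that includes each piece into $T$ and collapses the connecting arcs. Let $(g,y,z)\in\Gamma$, and let $y',z'$ be the projections of $y,z$ to $C_W(g)$. By \eqref{close}, $d_T(y,fy')<d_T(y,C_T(g))+\eta$, so $|h_g(y,fy')|<\eta$ by \eqref{formulas}. The same holds for $z$, and therefore
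\[ h_g(fy',fz')>\eta\quad\text{in }T. \]
The function $h_g(fy',f(\cdot))$ on $W$ is $1$-Lipschitz, and it is $g$-invariant because $g$ is elliptic in $T$. If $g$ had an axis in $W$, this function would vary by at most $\|g\|_W<\eta$ along it. So $g$ is elliptic in $W$, and it fixes a vertex $v$ of $S$.

Let $y_v\in\Omega_v$ be $y$ if $\nu(y)=v$, and otherwise the edge at $v$ pointing towards $\nu(y)$. Define $z_v$ likewise. In every tree $\Psi_\ell(Q)$, the points $y$ and $y_v\in Q_v$ have the same projection to $C(g)\subseteq Q_v$, and so do $z$ and $z_v$. Applied to $W$, this shows that $h_g(y_v,z_v)>0$ in $T_v$. As $\rho(T)$ is good, some $Q\in\caln^\circ$ satisfies this inequality for each of the finitely many triples. Then $\Psi_\ell(Q)\in\calu^\circ$.
\end{proof}

\subsection{Marked points on characteristic sets}\label{sec-anchor}

\begin{proof}[Proof of Proposition~\ref{anchor}]
Let $\Omega^+=\Omega\sqcup Gq$, and let $\rho:X(G,\Omega^+)\to X(G,\Omega)$ forget the orbit of $q$. We select a point $q(T')$ in each $T'\in X^\circ(G,\Omega)$. If $q\in T$, we use a formal point that names $q$. Otherwise, we fix $y\in\Omega$, let $s$ be the value of $h_c(y,q)$ in $T^+$, and let $q(T')$ be the point of the axis of $c$ with $h_c(y,q(T'))=s$. Marking $q$ at $q(T')$ defines a continuous section $\sigma:X^\circ(G,\Omega)\to X^\circ(G,\Omega^+)$ of $\rho$. We claim that
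\begin{itemize}
\item[(a)] if $T'\in X^\circ(G,\Omega)$ tends to $T$, then $\sigma(T')$ tends to $T^+$, and
\item[(b)] if $T''\in X^\circ(G,\Omega^+)$ tends to $T^+$, then the distance in $T''$ from $q$ to $q(\rho T'')$ tends to $0$.
\end{itemize}

Assume this for now. If $T^+$ is good, then so is $T$, by (a) and Remark~\ref{retract}. Conversely, suppose that $T$ is good. By (a), $T^+$ lies in the closure of $X^\circ(G,\Omega^+)$. Sliding $q$ along the segment to $q(\rho T'')$ is a homotopy from the identity to $\sigma\rho$. It changes each coordinate by at most twice the distance in (b). Follow it by the image under $\sigma$ of a nullhomotopy near $T$. By (a) and (b), the tracks that start close enough to $T^+$ stay in any prescribed neighborhood of $T^+$. So $T^+$ is good.

If $q\in T$, both claims follow from the continuity of the coordinates at formal points. Assume that $q\notin T$. The distance in (b) equals $d(q,C(c))+|s-h_c(y,q)|$, which tends to $0$.

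For (a), the distance $d(y,q(T'))=d(y,C(c))+|s|$ stays bounded. So by Lemma~\ref{proper} it is enough to show that $T^+$ is the only possible limit point of $\sigma(T')$. A limit point $L$ satisfies
\[ \rho(L)=T,\qquad q\in C_L(c),\qquad h_c(y,q)=s, \]
and so does $T^+$. We show that these conditions determine $L$. They determine
\[ d(q,u)=d(u,C(c))+|s-h_c(y,u)|\qquad\text{for all }u\in T. \]
By \eqref{formulas}, equivariance and the additivity of $h_g$, it remains to determine $d(q,C_L(g))$ and $h_g(y,q)$ for each $g\ne1$. If $g$ commutes with $c$, they equal $0$ and $\pm s$, with the sign given by \eqref{orient}.

Otherwise, pick $u\in C_T(g)$ and $w\in C_T(c)$. The segment $[p_gq,u]$ lies in $C_L(g)$. It also lies in $[q,u]\subseteq[q,w]\cup[w,u]\subseteq C_L(c)\cup T$. All axes lie in $T$, so the part of this segment outside $T$ is fixed by both $g$ and $c$. By Lemma~\ref{small}, that part is at most the point $p_gq$. Thus $p_gq$ lies in the closure of $C_T(g)$, and it is the limit of any sequence $u_j\in C_T(g)$ along which $d(q,u_j)$ tends to its infimum. Such a sequence can be chosen independently of $L$, and it gives $d(q,C_L(g))=\lim d(q,u_j)$ and $h_g(y,q)=\lim h_g(y,u_j)$.
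\end{proof}

\appendix
\section{A criterion for ANRs and $Z$-sets}

Statements of the following kind go back to Eilenberg and Wilder \cite{EW}, and one appears in \cite[Appendix B]{BH}. The proof is the usual one for Euclidean neighborhood retracts, as in \cite[Theorem A.7]{Hat}.

\begin{theo}\label{criterion}
Let $M$ be a finite-dimensional compact metrizable space in which every point is good with respect to a subspace $M^\circ$. Then $M$ is an ANR, and there is a homotopy $H_t:M\to M$ with $H_0=\mathrm{id}$ and $H_t(M)\subseteq M^\circ$ for $t>0$.
\end{theo}

\begin{proof}
Embed $M$ in $\R^n\times\{0\}\subset\R^{n+1}$. Take a locally finite triangulation of $\R^{n+1}\smallsetminus M$ in which each simplex $\Delta$ satisfies $\mathrm{diam}\,\Delta\le d(\Delta,M)$. We define a partial map $r$ from $\R^{n+1}$ to $M$. It is the identity on $M$, and sends each vertex $v$ to a point of $M^\circ$ within $2d(v,M)$ of $v$. Inductively, suppose that $r$ is defined on $\partial\Delta$ and extends to a map $\Delta\to M^\circ$. Then choose such an extension whose image has diameter within $\mathrm{diam}\,\Delta$ of the infimum over all of them.

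Let $\Delta_j$ be $k$-simplices whose distance to $z\in M$ tends to $0$. We claim that $r$ is defined on $\Delta_j$ for large $j$, and that $r(\Delta_j)$ shrinks to $z$. This is clear for $k=0$. For $k>0$, the sets $r(\partial\Delta_j)$ shrink to $z$ by induction. Since $z$ is good, extensions eventually exist, and the infimum of their diameters tends to $0$. This proves the claim.

So $r$ is defined and continuous on a neighborhood of $M$, and $M$ is an ANR. For small $\eps>0$, the homotopy $H_t(z)=r(z,\eps t)$ has the required properties.
\end{proof}

\end{document}
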